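# The Minimax Redundancy of Monotonic Distributions for All Alphabet Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every alphabet size $k$, the cost of universally coding $n$ i.i.d. symbols from a monotonic distribution. For individual sequences, we evaluate Shtarkov's sum exactly and give an elementary expression for its logarithm that is accurate within $O(\ln n)$, uniformly in $k$. When $k/n^{1/3}\to\infty$ and $\ln k=o(n)$, the individual minimax redundancy is $(3/2+o(1))\,n^{1/3}\ln^{2/3}(k/n^{1/3})$ nats overall. The average minimax redundancy obeys the same law with $3/2$ replaced by a constant $\kappa$. We identify $\kappa$ through the capacity of a Gaussian channel with ordered inputs and show that $0.41<\kappa<1.08$. First order asymptotics of both redundancies are also obtained for all other growth rates of $k$. In particular, either per-symbol redundancy diminishes if and only if $\ln k=o(n)$.

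**Index Terms:** monotonic distributions, universal compression, average redundancy, individual redundancy, large alphabets, Grenander estimator.

## 1 Introduction

A universal code must describe a sequence $x^n$ knowing only a class that contains its source. Its *average* redundancy is its expected excess length over the entropy [4]. Its *individual* redundancy is its excess length over the maximum likelihood (ML) description length of $x^n$ in the class [17]. For unrestricted i.i.d. sources over $k$ letters, these costs diminish per symbol only if $k=o(n)$. Far larger alphabets can be handled if the order of the letter probabilities is known, although the class of all monotonic distributions over the integers still admits no universal code [7].

Shamir [16] studied monotonic distributions over $k$ letters. He showed that each parameter costs essentially $\frac12\ln(n/k^3)$ on average when $k=o(n^{1/3})$. For larger $k=O(n)$, he bounded the overall average redundancy between the orders $n^{1/3-\varepsilon}$ and $n^{1/3}\ln^2 n$. For individual sequences, his lower bound has order $n^{1/3}$. His upper bound is $O(n^{1/3}\ln^2n)$ if the empirical distribution is monotonic, but $O(\sqrt n\ln^2n)$ in general. Acharya, Jafarpour, Orlitsky and Suresh [1] later proved that the per-symbol redundancy diminishes if $\ln k=o(n/\ln n)$, and does not if $\ln k=\Omega(n)$.

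Related rates are known in estimation. Following Birgé's work on decreasing densities [3], Devroye and Reddad [5] found the minimax total variation risk of the class. In the intermediate range of $k$ it has order $(\ln(k/n^{1/3})/n)^{1/3}$. For monotone densities bounded away from zero and infinity, Hore, Wang and Ramdas [11] recently obtained average redundancy $O(n^{1/3})$, and individual redundancy $O(\sqrt{n\ln n})$ for well separated samples.

This paper closes the gaps in [16] and [1]. We give an exact formula for the individual minimax redundancy, and the first order behavior of both redundancies for every growth rate of $k$. For example, at $k=n$, the individual redundancy over *all* sequences is asymptotic to $(3/2)^{1/3}n^{1/3}(\ln n)^{2/3}$. The average redundancy has the same order but a strictly smaller coefficient.

The exact formula rests on the cyclic shift method of Sparre Andersen [18] and Spitzer [19], which has been used to count the jumps of the Grenander estimator (see [9]). We combine it with the tree function analysis of the unrestricted Shtarkov sum [20]. For the average case, we use Poisson sampling (see, e.g., [2]) and cut the alphabet into windows, each of which behaves as a Gaussian channel.

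Section 2 gives definitions and tools, and Section 3 states the redundancy rates. Sections 4 and 5 prove lower and upper bounds for the average case. Section 6 treats individual sequences. The bounds on $\kappa$ and two boundary regions of the average case are deferred to the appendices.

## 2 Notation and Definitions

Lengths are in nats, and integer length constraints are ignored. We write $f\sim g$ if $f/g\to1$, and $[y^n]f$ for a power series coefficient. Also, $0^0=1$.

Let $\mathcal M_k$ be the class of probability vectors with $\theta_1\ge\dots\ge\theta_k$. The overall average and individual minimax redundancies are

$$r(n,k)=nR_n^+(\mathcal M_k)=\min_Q\max_{\theta\in\mathcal M_k}D(P_\theta^n\|Q),$$

$$\hat r(n,k)=n\hat R_n^+(\mathcal M_k)=\ln S_{n,k},\qquad S_{n,k}=\sum_{x^n}\max_{\theta\in\mathcal M_k}P_\theta(x^n).$$

We have $r\le\hat r$. By the redundancy-capacity theorem (see [10]), $r(n,k)$ is the maximum of $I(\theta;X^n)$ over priors on $\mathcal M_k$. Throughout,

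$$L=\ln(k/n^{1/3}).$$

Let $K(m,A)=\{x\in\mathbb R^m:A\ge x_1\ge\dots\ge x_m\ge0\}$. Let $\mathsf C(m,A)$ be the maximum of $I(X;X+Z)$ over random $X\in K(m,A)$, where $Z$ is an independent standard Gaussian vector. Define

$$\kappa=\sup_{m\ge1,\,A>0}\frac{\mathsf C(m,A)}{(mA^2)^{1/3}},\qquad \gamma(s)=\sup_{m\ge1}\frac{\mathsf C(m,sm)}m,\qquad \Psi(c)=\sup_u\int_0^c\gamma(-u'(x))\,dx .$$

The last supremum is over continuous, piecewise linear, non-increasing $u:[0,c]\to[0,\infty)$ with $\int_0^c u^2\le4$.

**Lemma 1.** $\frac32(2\pi e^2)^{-1/3}\le\kappa\le\frac32e^{-1/3}$. In particular, $0.41<\kappa<1.08$.

The proof is in Appendix A. The next two lemmas connect the coding problem to this Gaussian channel.

**Lemma 2.** Fix a prior on $\mathcal M_k$. Given $\theta$, let $N=(N_1,\dots,N_k)$ have independent Poisson components with means $\lambda_i=n\theta_i$. Then

$$(1-n^{-1/2})\,I(\theta;X^n)\le I(\theta;N)\le I(\theta;X^n).$$

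**Proof.** The sequence $I_j=I(\theta;X^j)$ is nondecreasing and concave, with $I_0=0$. Since counts are sufficient, $I(\theta;N)=EI_T$, where $T$ is Poisson with mean $n$. Jensen's inequality gives the upper bound. The lower bound follows from $I_j\ge I_n\min\{1,j/n\}$ and $E|T-n|\le\sqrt n$. ∎

**Lemma 3.** Let $\mathsf C_\mu(m,A)$ be the capacity of the channel that maps $X\in K(m,A)$ to independent Poisson counts $N_i$ with means $\mu+\sqrt\mu X_i$. Then $\mathsf C_\mu(m,A)\to\mathsf C(m,A)$ as $\mu\to\infty$.

**Proof.** Put $Y_i=(N_i-\mu)/\sqrt\mu$. Suppose that $\mu\to\infty$ and that the input laws converge weakly. The conditional characteristic functions of $Y$ converge uniformly on $K(m,A)$, so $(X,Y)$ converges in law to $(X,X+Z)$. Relative entropy is jointly weakly lower semicontinuous. Hence $\liminf I(X;Y)\ge I(X;X+Z)$.

For the reverse inequality, let $P_0$ be the output law for input $0$, and write

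$$I(X;Y)=E\,D(P_{Y|X}\|P_0)-D(P_Y\|P_0).$$

The first term tends to its Gaussian value $E\|X\|^2/2$. Applying lower semicontinuity to the second gives $\limsup I(X;Y)\le I(X;X+Z)$. Since the set of input laws is weakly compact, the capacities converge. ∎

## 3 Redundancy Rates

**Theorem 1.** Let $n\to\infty$, and let $0<c<\infty$ be fixed. In each region, the redundancies equal $1+o(1)$ times the following expressions.

| Region | Alphabet size | $\hat r(n,k)$ | $r(n,k)$ |
|---|---|---|---|
| I | $2\le k=o(n^{1/3})$ | $\frac{k-1}2\ln\frac n{k^3}$ | $\frac{k-1}2\ln\frac n{k^3}$ |
| II | $k\sim cn^{1/3}$ | $\left[\frac3{2z^2}+c\ln\left(1+\frac zc\right)\right]n^{1/3}$ | $\Psi(c)\,n^{1/3}$ |
| III | $L\to\infty,\ L=o(n)$ | $\frac32\,n^{1/3}L^{2/3}$ | $\kappa\,n^{1/3}L^{2/3}$ |
| IV | $\ln k\sim cn$ | $\left[\ln\left(1+\frac1z\right)-\frac z{(1+z)^2}\right]n$ | $\Xi(c)\,n$ |
| V | $(\ln k)/n\to\infty$ | $n\ln\frac{\ln k}n$ | $n\ln\frac{\ln k}n$ |

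Here $z>0$ solves $z^3\ln(1+c/z)=1$ in Region II, and $cz(1+z)^2=1$ in Region IV. The constants $\Psi(c)$ and $\Xi(c)$ are positive and finite, and depend only on $c$.

The average rate in Region I is essentially that of [16]. Every sequence of pairs $(n,k)$ with $k\ge2$ and $n\to\infty$ has a subsequence in one of the five regions. The theorem therefore implies a uniform statement.

**Corollary 1.** For all sufficiently large $n$ and all $k\ge2$, both $r(n,k)$ and $\hat r(n,k)$ are within absolute constant factors of

$$\begin{cases}k\ln(en/k^3),&k\le n^{1/3},\\ n^{1/3}\ln^{2/3}(ek/n^{1/3}),&n^{1/3}<k\le e^n,\\ n\ln\left(\frac{e\ln k}{n}\right),&k>e^n.\end{cases}$$

Each of $R_n^+(\mathcal M_k)$ and $\hat R_n^+(\mathcal M_k)$ tends to zero if and only if $\ln k=o(n)$.

As in [16], $k$ need not be known in advance. Mixing the optimal codes with weights $1/(k(k+1))$ adds $O(\ln k)$ nats, which is negligible in Regions I–III. Theorem 1 is assembled at the end of Section 6.

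## 4 Lower Bounds

**Theorem 2.**

(i) For all integers $1\le t_0<t_1<\dots<t_d\le k$ with $d\ge1$,

$$r(n,k)\ge\sum_{j=1}^d\ln\Big(1-\frac{t_{j-1}}{t_j}\Big)+\frac d2\ln\frac n{2\pi ed}.\tag{1}$$

(ii) In Region III, $r(n,k)\ge(\kappa-o(1))\,n^{1/3}L^{2/3}$.

(iii) In Region V, $r(n,k)\ge(1-o(1))\,n\ln((\ln k)/n)$.

Taking $t_j=j+1$ in (1), and using $(d+1)!\le(d+1)^d$, gives

$$r(n,k)\ge\frac d2\ln\frac n{2\pi e(d+1)^3},\qquad 1\le d<k.\tag{2}$$

With $d=k-1$, this is the lower bound for Region I. With $d+1=\min\{k,\lfloor n^{1/3}/3\rfloor\}$, it gives $r=\Omega(n^{1/3})$ in Region II. In Region IV, the choice $t_j=2^j$ and $d=\lfloor n\min\{c,0.01\}\rfloor$ gives $r\ge\frac d2\ln\frac n{8\pi ed}=\Omega(n)$.

**Proof of Theorem 2.** Let $U_t$ be the uniform distribution on $\{1,\dots,t\}$.

(i) Put $\theta=\sum_{j=0}^dw_jU_{t_j}$, with $w$ uniform on the simplex. For $1\le j\le d$, the probability of $(t_{j-1},t_j]$ is

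$$q_j=(t_j-t_{j-1})\sum_{i\ge j}w_i/t_i.$$

The map from $(w_1,\dots,w_d)$ to $q$ is triangular, so the differential entropy of $q$ is

$$h(q)=-\ln d!+\sum_j\ln(1-t_{j-1}/t_j).$$

The empirical estimate of $q$ has total mean squared error at most $1/n$. The Gaussian maximum entropy bound then gives $h(q|X^n)\le\frac d2\ln\frac{2\pi e}{nd}$. Subtracting and using $d!\le d^d$ yields (1).

(ii) We use the following observation, here and in Appendix B. Let $\lambda$ be a random non-increasing vector with at most $k$ components and sum at most $n$. Suppose that its restrictions to consecutive windows of letters are independent. Adding the missing mass to $\lambda_1$ makes $\lambda/n$ a member of $\mathcal M_k$. By Lemma 2, $r(n,k)$ is at least the sum of the mutual informations between means and Poisson counts in all windows but the first.

Fix $m$, $A>0$ and $0<\varepsilon<1$, and set

$$\eta=(mA^2L/n)^{1/3},\qquad\mu=A^2/\eta^2,\qquad J=\lfloor(1-\varepsilon)L/\eta\rfloor .$$

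Then $\eta\to0$ and $\mu\to\infty$. Window $w=1,\dots,J$ consists of $m$ groups of $\ell_w=\lceil(1+\eta)^w\rceil$ letters each. Put $\mu_w=\ell_w\,\mu(1+\eta)^{-w}\ge\mu$.

Independently for each $w$, draw $X_w\in K(m,A)$ from a law achieving $\mathsf C_{\mu_w}(m,A)$. Give each letter of the $i$th group the mean $(\mu_w+\sqrt{\mu_w}X_{w,i})/\ell_w$. These means lie between $\mu(1+\eta)^{-w}$ and $\mu(1+\eta)^{1-w}$, so $\lambda$ is non-increasing.

For large $n$, the total mass is at most

$$m(1+\eta)\mu\,(J+1/\eta)\le(1+\eta)(1-\varepsilon+1/L)\,n\le n.$$

The number of letters is at most $4m\,e^{(1-\varepsilon)L}/\eta$. This is $o(k)$, since $1/\eta=o(n^{1/3})$. By Lemma 3,

$$r(n,k)\ge(J-1)\big(\mathsf C(m,A)-o(1)\big)=(1-\varepsilon-o(1))\frac{\mathsf C(m,A)}{(mA^2)^{1/3}}\,n^{1/3}L^{2/3}.$$

Let $\varepsilon\to0$ and take the supremum over $m$ and $A$.

(iii) Fix an integer $G\ge1$. From $\{1,\dots,\lfloor\log_2k\rfloor\}$, form $Gn$ disjoint groups of size $g=\lfloor(\log_2k)/(Gn)\rfloor$. Select one exponent uniformly and independently from each group. Let $\theta$ be the average of $U_{2^t}$ over the selected exponents $t$.

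Let $T_i$ be the exponent of the component that generates $X_i$. The expected number of groups visited by $T^n$ is at least $n-\binom n2/(Gn)$. Hence $I(\theta;T^n)\ge n(1-\frac1{2G})\ln g$.

The nonnegative integer $T_i-\lceil\log_2X_i\rceil$ has mean at most $1$, and thus entropy at most $\ln4$. Therefore

$$I(\theta;X^n)\ge I(\theta;T^n)-H(T^n|X^n)\ge n\Big(1-\frac1{2G}\Big)\ln g-n\ln4 .$$

In Region V, $\ln g\sim\ln((\ln k)/n)\to\infty$. Letting $G\to\infty$ concludes the proof. ∎

## 5 Upper Bounds for Large Alphabets

**Theorem 3.** In Region III, $r(n,k)\le(\kappa+o(1))\,n^{1/3}L^{2/3}$.

The proof uses windows of geometrically growing length, as do the constructions in [3] and [5]. Only the endpoint values of each window are quantized. Windows are taken long enough for the description of these values to be negligible. The interior of a window is charged its capacity, which is what preserves the constant $\kappa$.

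We need the usual covering bound (see [22]). If every output law is within divergence $\rho$ of one of $M$ fixed laws, the mutual information is at most $\ln M+\rho$. We also use, for $\lambda\le\lambda'$,

$$D(\mathrm{Poi}(\lambda)\|\mathrm{Poi}(\lambda'))=\int_\lambda^{\lambda'}\Big(1-\frac\lambda t\Big)dt\le2\big(\sqrt{\lambda'}-\sqrt\lambda\big)^2,\tag{3}$$

which follows from $1-\lambda/t\le2(1-\sqrt{\lambda/t})$. For Poisson processes, the divergence is the integral of this quantity over the domain.

**Lemma 4.** In the setting of Lemma 2, $I(\theta;N_1,\dots,N_x)=O((nx)^{1/4}+x)$, uniformly in the prior.

**Proof.** Round each $\sqrt{\lambda_i}$, $i\le x$, up to an integer. By (3), this costs at most $2x$. Since $\lambda_i\le n/i$, the rounded values form a partition of an integer not exceeding $M=2\sqrt{nx}+x$. There are $e^{O(\sqrt M)}$ such partitions. ∎

For $b\ge0$ and $d\ge1$, let $\mathsf P(b,d)$ be the capacity of the following channel. Its input is a non-increasing intensity $\lambda\ge0$ on $[0,1]$ with $b-d\le2\sqrt\lambda\le b$. Its output is a Poisson process with that intensity.

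**Lemma 5.** (i) $\mathsf P(b,d)\le C_0d^{3/4}$ for an absolute constant $C_0$. (ii) For fixed $d$, $\limsup_{b\to\infty}\mathsf P(b,d)\le\kappa d^{2/3}$.

**Proof.** (i) Take $m=\lceil d^2\rceil$ equal bins, and put $j=\lceil d^{2/3}\rceil$. Replace $2\sqrt\lambda$ by its supremum on each bin, rounded up to the grid $\{b-id/j:0\le i\le j\}$. The oscillations over the bins sum to at most $d$. The $L^2$ error is therefore at most $d/\sqrt m+d/j\le2d^{1/3}$. There are at most $(m+1)^j$ rounded functions. By (3), $\mathsf P(b,d)\le j\ln(m+1)+2d^{2/3}=O(d^{3/4})$.

(ii) For $b>d$, the intensity lies in $[\nu,\nu+\Delta]$, where $\nu=(b-d)^2/4$ and $\nu+\Delta=b^2/4$. Note that $\Delta/\sqrt\nu\to d$.

Fix $m$ equal bins, and let $\bar\lambda$ be the binwise average of $\lambda$. Code the bin counts optimally, and code the positions within bins as uniform. The second step costs

$$D(P_\lambda\|P_{\bar\lambda})\le\int\frac{(\lambda-\bar\lambda)^2}{\bar\lambda}\le\frac{\Delta^2}{m\nu}\to\frac{d^2}m .$$

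The bin means have the form $\mu+\sqrt\mu X_i$, with $\mu=\nu/m$ and $X\in K(m,\Delta/\sqrt{m\nu})$. By Lemma 3, for every $A>d/\sqrt m$,

$$\limsup_{b\to\infty}\mathsf P(b,d)\le\mathsf C(m,A)+d^2/m\le\kappa(mA^2)^{1/3}+d^2/m .$$

Let $A\downarrow d/\sqrt m$, and then $m\to\infty$. ∎

**Proof of Theorem 3.** By Lemma 2, it suffices to bound $I(\theta;N)$ uniformly in the prior. Regard $N$ as the unit interval counts of a Poisson process with intensity $\lambda(x)=\lambda_{\lceil x\rceil}$, which is zero for $x>k$. Disjoint intervals are conditionally independent given $\theta$, so their total information is at most the sum of their separate informations. By Lemma 4, the first $x_0=\lceil n^{1/3}\rceil$ letters contribute $O(n^{1/3})$.

Fix a large integer $G$, and set

$$\delta=(G^2L/n)^{1/3},\qquad q=e^{\delta/2},\qquad x_w=x_0q^{2w},\qquad J=\lfloor L/\delta\rfloor+1 .$$

Then $\delta\to0$, $x_J>k$, and $J\sim G^{-2/3}n^{1/3}L^{2/3}$. For $0\le w<J$, window $w$ is $(x_w,x_{w+1}]$. Define

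$$v_w=2\sqrt{(x_{w+1}-x_w)\lambda(x_w)},\qquad a_w=v_w-v_{w+1}/q\ge0 .$$

After window $w$ is rescaled to $[0,1]$, twice the square root of its intensity lies in $[v_{w+1}/q,\,v_w]$.

Monotonicity gives $v_0^2\le4(q^2-1)n$. For $w\ge1$, it also shows that $v_w^2/4$ is at most $q^2$ times the mass of window $w-1$. Thus $\sum_{w\ge1}v_w^2\le4q^2n$, and

$$\sum_{w<J}a_w\overset{(a)}=v_0+\Big(1-\frac1q\Big)\sum_{w=1}^{J-1}v_w\overset{(b)}\le2\sqrt{(q^2-1)n}+2(q-1)\sqrt{Jn}\overset{(c)}=(G+o(1))J .\tag{4}$$

Here $(a)$ uses $v_J=0$, and $(b)$ is the Cauchy–Schwarz inequality. Step $(c)$ uses $L\to\infty$, which makes the first term negligible, and $\delta\sqrt{n/J}\to G$.

Now quantize the endpoints:

$$b_w=\lceil v_w\rceil,\qquad d_w=b_w-\lfloor b_{w+1}/q\rfloor+1 .$$

Then $1\le d_w\le a_w+3$, and $[v_{w+1}/q,\,v_w]\subseteq[b_w-d_w,\,b_w]$. Since $b_J=0$, the vector $(d_w)$ determines $(b_w)$ by backward recursion.

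By (4), $\sum d_w\le(G+4)J$ for large $n$. Hence $(d_w)$ takes at most $\binom{(G+4)J}J\le(e(G+4))^J$ values. Conditioning on this vector gives

$$I(\theta;N)\le O(n^{1/3})+J\ln(e(G+4))+\max_\theta\sum_{w<J}\mathsf P(b_w,d_w).\tag{5}$$

Choose $d_*$ with $C_0d_*^{-1/4}(G+4)\le1$. By Lemma 5(ii), choose an integer $b_*$ such that $\mathsf P(b,d)\le\kappa d^{2/3}+1$ for all $b>b_*$ and all integers $1\le d\le d_*$. Both thresholds depend only on $G$. Every window is of at least one of three kinds.

1. *Windows with $d_w>d_*$.* By Lemma 5(i), they contribute at most $C_0d_*^{-1/4}\sum d_w\le J$.

2. *Windows with $d_w\le d_*$ and $b_w>b_*$.* By concavity, they contribute at most $J(\kappa(G+4)^{2/3}+1)$.

3. *Windows with $b_w\le b_*$.* Each contributes at most $C_0(a_w+3)$. Put $v_w'=\min\{v_w,b_*\}$. The quantity $v_w'-v'_{w+1}/q$ is nonnegative for every $w$, and is at least $a_w$ for windows of this kind. Its sum over all $w$ is at most $b_*+(1-1/q)b_*J=o(J)$. These windows therefore contribute at most $(3C_0+o(1))J$.

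Substituting in (5),

$$\limsup_{n\to\infty}\frac{r(n,k)}{n^{1/3}L^{2/3}}\le\frac{\kappa(G+4)^{2/3}+\ln(e(G+4))+3C_0+2}{G^{2/3}} .$$

Letting $G\to\infty$ concludes the proof of Theorem 3. ∎

## 6 Individual Sequences

Individual sequences allow a more precise answer, which requires no condition on their empirical distributions. Let $B(y)=\sum_{j\ge0}j^jy^j/j!$.

**Theorem 4.** For all $n,k\ge1$,

$$S_{n,k}=\frac{n!}{n^n}[y^n]\frac{B(y)(B(y)+1)\cdots(B(y)+k-1)}{k!}=\frac{n!}{n^n}[t^n]\;e^{nt}\prod_{i=2}^k\Big(1+\frac t{i(1-t)}\Big).\tag{6}$$

The Shtarkov sum of *all* distributions on $j$ letters is $\frac{n!}{n^n}[y^n]B(y)^j$. Also, $b(b+1)\cdots(b+k-1)/k!$ is the generating function of the number of cycles of a uniform permutation of $k$ elements. So $S_{n,k}$ is the unrestricted Shtarkov sum, averaged over an alphabet size equal to this random number of cycles. For example, $S_{1,k}=\sum_{i\le k}1/i$ and $S_{2,3}=7/3$.

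**Proof of Theorem 4.** Let $N=(N_1,\dots,N_k)$ be the counts of $x^n$. The monotonic ML estimate is the Grenander estimate $\hat\lambda/n$. Here $\hat\lambda_i$ is the slope on $[i-1,i]$ of the least concave majorant of the points $(j,N_1+\dots+N_j)$, $0\le j\le k$ (see [12]). Hence

$$\frac{n^n}{n!}S_{n,k}=\sum_{N_1+\dots+N_k=n}\ \prod_{i=1}^k\frac{\hat\lambda_i^{N_i}}{N_i!}.\tag{7}$$

Fix a rational $s\ge0$. For a word $(N_1,\dots,N_\ell)$ of nonnegative integers, put $\zeta_i=N_1+\dots+N_i-si$ for $1\le i\le\ell$. Call the word *balanced* if $\zeta_\ell=0$. Call it a *face* if, in addition, all $\zeta_i\le0$. Call a face *primitive* if $\zeta_i<0$ for $i<\ell$.

Give a balanced word the weight $x^\ell y^{s\ell}\prod_is^{N_i}/N_i!$. If $j=s\ell$ is an integer, the multinomial theorem shows that the balanced words of length $\ell$ have total weight $x^\ell y^jj^j/j!$.

Let $P_s$ be the total weight of the primitive faces. Every face factors uniquely into primitive faces. The faces, together with the empty word, thus have total weight $F_s=1/(1-P_s)$.

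Suppose that $\zeta$ attains its maximum at exactly $p$ indices of a balanced word of length $\ell$. Both $p$ and the weight are invariant under cyclic shifts. Exactly $p$ of the $\ell$ shifts are faces, namely those that start just after a maximum, and each of them has $p$ primitive factors. By double counting, the faces of length $\ell$ with $p$ factors carry $p/\ell$ times the weight of the balanced words of length $\ell$ with $p$ maxima. Dividing by $p$ and summing gives

$$\ln F_s=\sum_{p\ge1}\frac{P_s^p}p=\sum_{\ell\ge1,\ j\ge0:\ j=s\ell}\frac{x^\ell}\ell\cdot\frac{j^jy^j}{j!}.$$

Cutting a count vector at the corners of its majorant expresses it uniquely as a concatenation of faces with strictly decreasing slopes. Every such concatenation arises in this way. Therefore (7) is the coefficient of $x^ky^n$ in the formal product

$$\prod_sF_s=\exp\Big(\sum_{\ell\ge1}\frac{x^\ell}\ell\sum_{j\ge0}\frac{j^jy^j}{j!}\Big)=(1-x)^{-B(y)} .$$

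Extracting the coefficient of $x^k$ gives the first equality in (6).

Let $T(y)$ be the tree function, defined by $T=ye^T$. Lagrange inversion [6] states that $[y^n]f(T(y))=[t^n](1-t)e^{nt}f(t)$ for every power series $f$. The choice $f=1/(1-t)$ shows that $B=1/(1-T)$. The choice $f=\prod_{i=1}^k\big(1+\frac t{i(1-t)}\big)$ then gives the second equality, since the factor with $i=1$ cancels $1-t$. ∎

To evaluate (6), define

$$\psi(\beta)=\ln\Big(1+\frac1\beta\Big)-\frac1{1+\beta},\qquad\Phi(n,k)=\min_{\beta>0}\Big\{n\psi(\beta)+k\ln\Big(1+\frac\beta k\Big)+\beta\ln\Big(1+\frac k\beta\Big)\Big\}.$$

**Theorem 5.** For all $n,k\ge1$,

$$-3\ln(n+1)-1\le\hat r(n,k)-\Phi(n,k)\le\tfrac12\ln n+1 .$$

**Proof.** Let

$$f(t)=e^{nt}\prod_{i=1}^k\Big(1+\frac t{i(1-t)}\Big)=\sum_{j\ge0}f_jt^j,\qquad(1-t)f(t)=\sum_{j\ge0}g_jt^j .$$

By (6), $S_{n,k}=n!\,g_n/n^n$. The sequence $g_j$ is the convolution of $n^j/j!$ with a nonnegative sequence, so it is nondecreasing for $j\le n$. Hence

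$$g_n\le f_n\le(n+1)g_n.\tag{8}$$

Let $e_i$ be the elementary symmetric functions of $1/2,\dots,1/k$. They form a log-concave sequence by Newton's inequalities. The coefficient of $t^j$ in $e^{-nt}f(t)$ is $\sum_i\binom jie_i$.

Walkup's theorem [21] states that the binomial convolution $\sum_i\binom jiu_iv_{j-i}$ of two nonnegative log-concave sequences without internal zeros is log-concave. Ordinary convolution also preserves this property. Thus $(f_j)$ is positive and log-concave.

Consequently, for $\tau=f_n/f_{n+1}$, we have $f_j\tau^j\le f_n\tau^n$ for all $j$. At $t=\tau n/(n+1)$, this gives

$$f(t)\le(n+1)f_n\tau^n\le e(n+1)f_nt^n.$$

The series $f$ diverges at $1$, so this $t$ is below $1$. We obtain

$$f_n\le\inf_{0<t<1}f(t)t^{-n}\le e(n+1)f_n.\tag{9}$$

Substituting $\beta=t/(1-t)$ shows that the infimum equals $e^{n+\Phi'}$, where

$$\Phi'=\min_{\beta>0}\Big\{n\psi(\beta)+\sum_{i=1}^k\ln(1+\beta/i)\Big\}.$$

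Combining (8), (9) and $e\le n!\,e^n/n^n\le e\sqrt n$ yields

$$\Phi'-2\ln(n+1)\le\hat r(n,k)\le\Phi'+\tfrac12\ln n+1 .$$

The expression defining $\Phi$ is obtained by replacing the sum in $\Phi'$ with $\int_0^k\ln(1+\beta/x)\,dx$. This increases it by an amount between $0$ and $\int_0^1\ln(1+\beta/x)\,dx\le\ln(1+\beta)+1$.

Finally, $\psi'(\beta)=-1/(\beta(1+\beta)^2)$. The minimizer for $\Phi'$ therefore satisfies

$$\frac n{\beta(1+\beta)^2}=\sum_{i=1}^k\frac1{i+\beta}\ge\frac1{1+\beta},$$

so $\beta\le n$. Hence $\Phi'\le\Phi\le\Phi'+\ln(n+1)+1$, and the theorem follows. ∎

**Proof of Theorem 1.** The minimizer for $\Phi$ is the unique root of

$$\beta(1+\beta)^2\ln(1+k/\beta)=n,\tag{10}$$

whose left side is increasing in $\beta$. At this root,

$$\Phi=n\psi(\beta)+\frac n{(1+\beta)^2}+k\ln\Big(1+\frac\beta k\Big).\tag{11}$$

Substitution in (10) shows that in Regions I–V, respectively, $\beta$ is asymptotic to

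$$\sqrt{n/k},\qquad zn^{1/3},\qquad(n/L)^{1/3},\qquad z,\qquad n/\ln k .$$

In Regions I–III, $\beta\to\infty$ and $\psi(\beta)\sim1/(2\beta^2)$. In Region I, (11) then gives $\Phi=\frac k2\ln(e^3n/k^3)+o(k)$. In Regions III–V, the last term of (11) is at most $\beta$ and is negligible. Thus (11) gives the listed expressions for $\hat r$ in Regions II–V, and in Region I when $k\to\infty$. In all these cases, the $O(\ln n)$ error of Theorem 5 is of lower order.

For bounded $k$, combine (2) with the classical bound $\hat r\le\frac{k-1}2\ln n+O(1)$ for unrestricted sources [17].

For the average redundancy, Regions I and V follow from (2), Theorem 2(iii) and $r\le\hat r$. Region III follows from Theorems 2(ii) and 3. Appendix B establishes the limits in Regions II and IV. These limits are positive by the remarks after Theorem 2, and finite because $r\le\hat r$. ∎

## 7 Summary and Conclusions

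The individual minimax redundancy of monotonic distributions was computed exactly, and the order of the average minimax redundancy was determined uniformly in the alphabet size. For $k/n^{1/3}\to\infty$ with $\ln k=o(n)$, both grow as $n^{1/3}\ln^{2/3}(k/n^{1/3})$. Their coefficients are $3/2$ and $\kappa<1.08$. Thus, unlike for a fixed alphabet, the two criteria differ already in first order.

We do not have closed forms for the average case constants. The quantities $\kappa$ and $\Psi(c)$ are characterized by Gaussian capacities, while $\Xi(c)$ is identified only as a limit.

## Appendix A – Proof of Lemma 1

For $X$ uniform on $K=K(m,A)$, the inequality $h(X+Z)\ge h(X)$ gives

$$\mathsf C(m,A)\ge\ln(A^m/m!)-\tfrac m2\ln(2\pi e).$$

At $A=e\sqrt{2\pi}\,m$, the right side is $\frac32m-O(\ln m)$, while $(mA^2)^{1/3}=(2\pi e^2)^{1/3}m$. This proves the lower bound.

The upper bound is a multidimensional form of McKellips' bound [14]. Intrinsic volumes were used for related capacity and coding problems in [13] and [15].

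Let $p(y)$ be the Euclidean projection of $y$ onto $K$. Let $j(y)$ be the dimension of the face whose relative interior contains $p(y)$. Consider the density

$$Q(y)=W^{-1}(2\pi)^{-m/2}\exp\big(-\tfrac12\|y-p(y)\|^2-\tfrac12j(y)\big).$$

The intrinsic volume $V_j(K)$ is the sum, over the $j$-dimensional faces, of the volume of the face times the Gaussian measure of its normal cone. Integrating face by face gives $W=\sum_jV_j(K)(2\pi e)^{-j/2}$.

Fix $x\in K$, and put $Y=x+Z$ and $u=p(Y)-x$. Convexity of $K$ gives $\|u\|^2\le\langle Z,u\rangle$. The map $p$ is Lipschitz and has divergence $j$ almost everywhere. Gaussian integration by parts therefore gives $E\langle Z,u\rangle=Ej(Y)$. Hence

$$D(P_Y\|Q)=\ln W+\tfrac12E\big[\|u\|^2-2\langle Z,u\rangle+j(Y)\big]\le\ln W .$$

It follows that $\mathsf C(m,A)\le\ln W$. By the formula of Gao and Vitale [8],

$$V_j(K)=\frac{A^j}{j!}\sum_{\substack{l_1,\dots,l_j\ge1\\l_1+\dots+l_j\le m}}(l_1\cdots l_j)^{-1/2}\le\frac{(\pi mA^2)^{j/2}}{j!\,\Gamma(j/2+1)},$$

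where the inequality bounds the sum by a Dirichlet integral. For every $s>0$, $\Gamma(j/2+1)\ge s^{j/2}e^{-s}$. Summing over $j$ gives

$$\ln W\le s+\sqrt{mA^2/(2es)}.$$

The choice $s=\frac12(mA^2/e)^{1/3}$ yields $\mathsf C(m,A)\le\frac32(mA^2/e)^{1/3}$. ∎

## Appendix B – Average Redundancy in Regions II and IV

Concatenating two independent inputs, with the first shifted up by $A'$, gives

$$\mathsf C(m+m',A+A')\ge\mathsf C(m,A)+\mathsf C(m',A').$$

By Fekete's lemma, $\gamma(s)=\lim_m\mathsf C(m,sm)/m$. The same inequality shows that the nondecreasing function $\gamma$ is concave. Also, $0\le\gamma(s)\le\kappa s^{2/3}$, so $\gamma$ is subadditive. Put $\sigma=n^{1/3}$.

**Region II, lower bound.** Let $u$ be admissible for $\Psi(c)$. Replacing it by $(1-\varepsilon)u+\varepsilon/\sqrt c$ loses at most a factor $1-\varepsilon$ in the objective. We may thus assume that $u>0$ and $\int u^2<4$.

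Fix $m$, and take $\lfloor\min\{k,c\sigma\}/m\rfloor$ consecutive windows of $m$ letters, indexed from $0$. Put $v_w=\sigma u(wm/\sigma)$ and $\mu_w=v_{w+1}^2/4$. In window $w$, use the means $\mu_w+\sqrt{\mu_w}X_{w,i}$, where the $X_w\in K(m,v_w-v_{w+1})$ are independent and capacity achieving.

These means lie in $[v_{w+1}^2/4,\,v_w^2/4]$, so they are non-increasing. Their sum is at most $(\frac14\int u^2+o(1))n\le n$. In all but a bounded number of windows, $v_w-v_{w+1}$ is $m$ times one of the finitely many values of $-u'$. Since $\mu_w\to\infty$ uniformly, Lemma 3 and the observation in the proof of Theorem 2(ii) give

$$\liminf\frac{r(n,k)}\sigma\ge\int_0^c\frac{\mathsf C(m,-mu'(x))}m\,dx .$$

Let $m\to\infty$ and take the supremum over $u$.

**Region II, upper bound.** Use the Poisson model of Lemma 2. Fix $0<\varepsilon<\min\{1,c\}$ and $m\ge2$. By Lemma 4, the first $x_0=\lceil\varepsilon\sigma\rceil$ letters contribute $O(\varepsilon^{1/4}\sigma)$.

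Cover the remaining letters by $J=\lfloor(k-x_0)/m\rfloor+1$ windows of $m$ letters, with $\lambda_i=0$ for $i>k$. Put $v_w=2\sqrt{\lambda_{x_0+wm}}$, and define $a_w,b_w,d_w$ as in Section 5 with $q=1$. Since $v_0\le2\sigma/\sqrt\varepsilon$, we have $\sum d_w=O_\varepsilon(mJ)$. Conditioning on $(d_w)$ therefore costs $O_\varepsilon(J\ln m)$.

By Lemma 5(i), window $w$ then contributes at most $C_0(d_w\sqrt m)^{3/4}$. We choose $d_*$ and then $b_*$, independently of $n$, and again distinguish three kinds of windows.

1. For large $d_*$, the windows with $d_w>d_*$ contribute at most $J$ in total.

2. If $d_w\le d_*$ and $b_w>b_*$, with $b_*$ large, the means have the form $\mu+\sqrt\mu X_i$, where $\mu=(b_w-d_w)^2/4$ and $X\in K(m,d_w+1)$. By Lemma 3 and subadditivity, the window contributes at most
$$\mathsf C(m,d_w+1)+1\le m\gamma(a_w/m)+m\gamma(4/m)+1=m\gamma(a_w/m)+O(m^{1/3}).$$

3. Among the windows with $b_w\le b_*$, at most $b_*$ have $d_w>1$. Their total contribution is bounded independently of $n$. Each of the others contributes at most $C_0m^{3/8}$.

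Let $u$ interpolate linearly the values $u(wm/\sigma)=v_w/\sigma$, $0\le w\le J$, and vanish thereafter. For large $n$, we have $Jm/\sigma<c$ and $x_0\ge m$. By monotonicity,

$$\int_0^cu^2\le\frac4n\sum_{w<J}m\lambda_{x_0+wm}\le4 .$$

Thus $u$ is admissible, and $\sum_wm\gamma(a_w/m)=\sigma\int_0^c\gamma(-u')\le\sigma\Psi(c)$. Since $J=O(\sigma/m)$,

$$\limsup\frac{r(n,k)}\sigma\le\Psi(c)+O(\varepsilon^{1/4})+O_\varepsilon(m^{-5/8}).$$

Let $m\to\infty$, and then $\varepsilon\to0$.

**Region IV.** Fix integers $\nu,k_0\ge2$, and put $s=\nu k_0+1$ and

$$J=\lfloor\min\{n/(\nu+1),\,(\ln k)/\ln s\}\rfloor.$$

Draw $\theta_0,\dots,\theta_{J-1}\in\mathcal M_{k_0}$ independently from a prior achieving $r(\nu,k_0)$. Window $w$ has $k_0$ groups of $s^w$ letters. Each letter of its $i$th group has mean $(\nu\theta_{w,i}+1/k_0)s^{-w}$. These means are non-increasing, have sum $J(\nu+1)\le n$, and use at most $s^J\le k$ letters.

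The group counts in a window are $N+N'$. Here $N$ is a Poisson sample from $\theta_w$ of mean size $\nu$, and $N'$ is an independent uniform Poisson sample of mean size $1$. Given $N+N'$, we can describe $N'$ by stating its size and then locating each of its points among the observed points. Hence $H(N'|N+N')=O(\ln\nu)$.

By Lemma 2, each window carries at least $(1-\nu^{-1/2})\,r(\nu,k_0)-O(\ln\nu)$ nats. Along any sequence in Region IV, therefore,

$$\liminf\frac{r(n,k)}n\ge\min\Big\{\frac1{\nu+1},\frac c{\ln s}\Big\}\Big[(1-\nu^{-1/2})\,r(\nu,k_0)-O(\ln\nu)\Big].$$

Now let $(\nu,k_0)$ run through any sequence with $\nu\to\infty$ and $\ln k_0\sim c\nu$. By Theorem 5, $r(\nu,k_0)/\nu$ is bounded, so the right side is $r(\nu,k_0)/\nu+o(1)$. The lower limit along any such sequence is thus at least the upper limit along any other. All of them converge to a common value $\Xi(c)$. ∎
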